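\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cE{\mathcal E}
\def\cC{\mathcal C}
\def\cB{\mathcal B}
\def\a{\alpha}
\def\g{\gamma}
\def\l{\lambda}
\def\e{\epsilon}

\begin{document}

\title{Entrance laws and positive solutions for Schr\"odinger operators with exponential potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the operator $H=\frac12\Delta-\sum_i\theta_i^2e^{-2\a_i}$ on $\R^n$, for an arbitrary finite family of non-zero linear functionals $\a_i$. Its Doob transforms include Brownian motion conditioned on its exponential functionals. We prove the conjecture of Baudoin and O'Connell that these diffusions can be started from infinity, and we find all of their entrance laws. The extremal ones correspond to the initial conditions $X_t=w\log t+z+o(1)$, where $(w,z)$ ranges over an explicit finite union of affine spaces. More generally, we give unique integral representations for all non-negative solutions of $\partial_tu=Hu$ and all positive eigenfunctions of $H$. We also determine when the diffusion converges as its starting point tends to infinity. For simple roots, this proves the uniqueness of the entrance law from $-\infty$ and identifies its exact domain of attraction.
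\end{abstract}

\section{Introduction}

If $B$ is a real Brownian motion with drift $\mu$, a theorem of Matsumoto and Yor~\cite{my} says that
\[X_t=\log\int_0^te^{2B_s-B_t}ds,\qquad t>0,\]
is a diffusion with drift $\frac d{dx}\log K_\mu(e^{-x})$, where $K_\mu$ is the Macdonald function. This diffusion does not start from a point of the line. It enters from $-\infty$, and $X_t-\log t\to0$ as $t\downarrow0$. Our purpose is to determine what replaces this behaviour in higher dimensions.

Fix distinct non-zero vectors $\a_1,\dots,\a_d\in\R^n$, with $d\ge1$, and non-zero reals $\theta_1,\dots,\theta_d$. Write $\a_i(x)=(\a_i,x)$ and
\[V_i(x)=\theta_i^2e^{-2\a_i(x)},\qquad V=\sum_iV_i,\qquad H=\tfrac12\Delta-V.\]
Suppose for the moment that $\Omega=\{x:\a_i(x)>0\ \forall i\}$ is non-empty. For $\mu\in\Omega$, Baudoin and O'Connell~\cite{bo} considered
\[h_\mu^\theta(x)=e^{\mu(x)}\,\E\exp\Big(-\int_0^\infty V(x+\beta_s+\mu s)\,ds\Big),\]
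where $\beta$ is a standard Brownian motion in $\R^n$. They characterised this function as the eigenfunction of $H$ which satisfies a growth bound and a limit condition. Their Theorem~3.1 states that
\begin{equation}\label{sde0}
dX_t=\nabla\log h_\mu^\theta(X_t)\,dt+d\beta_t
\end{equation}
has a unique strong solution from each point of $\R^n$, and that this solution is a Brownian motion with drift conditioned on the law of its exponential functionals. They showed that it can be started from infinity when $n=1$, and conjectured that entrance laws exist for every $n$. They also gave an example of non-uniqueness, and predicted that in type $A_2$ there is just one entrance law from $-\infty$.

When the $\a_i$ are simple roots, $H$ is the quantum Toda Hamiltonian and $h_\mu^\theta$ is a Whittaker function. In this setting an entrance law from $-\infty$ was constructed by O'Connell~\cite{oc} in type $A$ and by Chhaibi~\cite{ch} in all Lie types. Both constructions use the geometric Pitman transform, which is not available for general $\a_i$. On the analytic side, Murata~\cite{mu} and Mendez-Hernandez and Murata~\cite{mm} extended Widder's representation~\cite{wi} of non-negative solutions of the heat equation, in terms of an abstract elliptic Martin boundary. Their hypotheses entail a discrete spectrum, which $H$ does not have when $\Omega\ne\emptyset$.

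We make no further assumption on the $\a_i$; in particular $\Omega$ may be empty, as it is for the periodic Toda lattice. For $w\in\R^n$ let $I(w)=\{i:\a_i(w)=1\}$, and set
\begin{equation}\label{E}
\cE=\Big\{(w,z)\in\R^n\times\R^n:\ \a_i(w)\le1\ \forall i,\quad w=2\sum_{i\in I(w)}V_i(z)\,\a_i\Big\}.
\end{equation}
We identify the pairs $(0,z)$ with $\R^n$ and call the remaining set $\partial\cE$. It is never empty. Theorem~\ref{entrance} states that, for every $(w,z)\in\cE$, equation \eqref{sde0} has a unique strong solution with
\[X_t-w\log t\to z\qquad(t\downarrow0),\]
and that every entrance law is a unique mixture of the laws so obtained. The case $w=0$ is the existence and uniqueness theorem of~\cite{bo}, and the case $w\neq0$ proves the conjecture.

The classification follows from Theorem~\ref{widder}, which represents every non-negative solution of $\partial_tu=Hu$, on a finite or infinite time interval, with no growth condition. The extremal solutions are indexed by points of $\cE$ together with a starting time, and by the points of the cone
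\[\cC=\{\mu:\a_i(\mu)\ge0\ \forall i\}.\]
As a consequence we find all positive eigenfunctions of $H$ (Corollary~\ref{elliptic}). Theorem~\ref{conv} gives a necessary and sufficient condition for the diffusion to converge as its starting point varies. For simple roots, the condition is that the coordinates of the starting point in the basis $(\a_i)$ converge in $[-\infty,\infty)$, and that its component orthogonal to the roots converges (Theorem~\ref{simple}). This contains the uniqueness predicted in~\cite{bo}.

The proofs use convexity in place of integrability. We show that a Brownian bridge weighted by $e^{-\int V}$ stays close to a solution of $\ddot\g=\nabla V(\g)$, uniformly in its endpoints, and we classify the singularities of this equation. The leading-order relations in \eqref{E} are familiar from the Kovalevskaya analysis of Toda lattices~\cite{avm,kt}, and the link between the classical equation and the type $A$ diffusion was studied in~\cite{oc2}. We compare bridges through Langevin dynamics, following Funaki and Spohn~\cite{fs}; the result plays the role of the monotone coupling in~\cite{cha}. Obtaining an integral representation by conditioning on the origin of a path is a classical idea, see~\cite{dy}.

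Section~2 treats the classical equation and Section~3 the weighted bridges. The representation theorem is proved in Section~4 and applied to entrance laws in Section~5. Section~6 deals with simple systems and ends with two examples in the plane.

\section{Classical trajectories and their singularities}

This section is deterministic. A \emph{trajectory} is a solution of
\[\ddot\g=\nabla V(\g)=-2\sum_iV_i(\g)\a_i.\]
Minimising $\int\frac12|\dot\g|^2+V(\g)$ produces a trajectory with prescribed values at any two given times.

\subsection{Two comparison lemmas}

\begin{lem}\label{convex}
Let $\delta:[s,t]\to\R^n$ be continuous, and $C^2$ on $(s,t)$. If $(\delta,\ddot\delta)\ge0$, then $|\delta|$ is convex. If $\delta(s)=0$ and $(\delta,\ddot\delta)\ge-M(r-s)^{\e-2}|\delta|$, with $M\geq0$ and $0<\e<1$, then
\[|\delta(r)|\le\frac{r-s}{t-s}|\delta(t)|+\frac M{\e(1-\e)}(r-s)^\e.\]
\end{lem}
\begin{proof}
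For $c>0$, the function $f=(|\delta|^2+c)^{1/2}$ satisfies $\ddot f\ge(\delta,\ddot\delta)/f$. So $f$ is convex in the first case, and $f-\frac M{\e(1-\e)}(r-s)^\e$ is convex in the second. Let $c\to0$.
\end{proof}

Since $V$ is convex, it follows that the distance between two trajectories is a convex function of time. In particular, a trajectory is determined by its values at two times. The next bound is of Keller--Osserman type~\cite{ke}. On an interval $(s,t)$ we write $\sigma(r)=\min(r-s,t-r)$.

\begin{lem}\label{ko}
For each $T$ there is a constant $C_T$ such that every trajectory on an interval $(s,t)$ of length at most $T$ satisfies $V(\g(r))\le C_T\,\sigma(r)^{-2}$.
\end{lem}
\begin{proof}
There are $c,M>0$ such that $|\nabla V|\ge cV$ wherever $V\ge M$. Otherwise we could find $x_k$ with $V(x_k)\to\infty$, $V_i(x_k)/V(x_k)\to\pi_i$ and $\sum\pi_i\a_i=0$. Then $\sum\pi_i\log V_i(x_k)$ would be constant in $k$ and would tend to $+\infty$.

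The function $f=V(\g)$ satisfies $\ddot f\ge|\nabla V(\g)|^2$, so $\ddot f\ge c^2f^2$ wherever $f\ge M$. Take $\ell<\sigma(r)$ and $A=\max(24/c^2,MT^2)$. On $(r-\ell,r+\ell)$, the function
\[g(r')=A\ell^2\big(\ell^2-(r'-r)^2\big)^{-2}\]
satisfies $g\ge M$ and $\ddot g\le c^2g^2$, and it is infinite at both ends. Hence $f-g$ has no positive maximum, and $f(r)\le A/\ell^2$.
\end{proof}

\subsection{Behaviour at a singularity}

For $\xi=(w,z)\in\cE$, put $g_\xi(t)=w\log t+z$.

\begin{prop}\label{blowup}
\begin{enumerate}
\item For every trajectory $\g$ on $(0,T]$ there is a unique $\xi=(w,z)\in\cE$ with $\g(t)-g_\xi(t)\to0$ as $t\downarrow0$. Moreover $t\dot\g(t)\to w$.
\item Let $\xi\in\cE$ and $y\in\R^n$. Let $\g_s$ be the trajectory with $\g_s(s)=g_\xi(s)$ and $\g_s(T)=y$. There are $C,\e>0$, independent of $s$, such that $|\g_s(t)-g_\xi(t)|\le Ct^\e$ on $[s,T]$. As $s\downarrow0$, $\g_s$ converges to the unique trajectory on $(0,T]$ with $\g(T)=y$ and $\g-g_\xi\to0$.
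\end{enumerate}
\end{prop}
\begin{proof}
(1) The function $V=V(\g(t))$ is convex in $t$. If it is bounded near $0$, then so is $\ddot\g$, and the claim holds with $w=0$. Suppose then that $V\to\infty$. All estimates below are for small $t$. The quantity $c=|\dot\g|^2-2V$ is constant. Put
\[F=(2V)^{-1/2},\qquad v=t\dot\g,\qquad\pi_i=V_i(\g)/V,\qquad\bar\a=\sum_i\pi_i\a_i.\]
Differentiating, we find
\[t\dot v=v-2t^2V\bar\a,\qquad t\dot\pi_i=-2\pi_i\big(\a_i(v)-\bar\a(v)\big),\qquad\dot F=F\,\bar\a(\dot\g),\]
and
\begin{equation}\label{F}
\ddot F=-t^{-2}FD+c|\bar\a|^2F,\qquad D=|v|^2|\bar\a|^2-\bar\a(v)^2+2\sum_i\pi_i\big(\a_i(v)-\bar\a(v)\big)^2\ge0.
\end{equation}
Since $F^2|\dot\g|^2=1+cF^2$, the derivative $\dot F$ is bounded, so $F=O(t)$. By Lemma~\ref{ko}, $F/t$ is also bounded below. Thus $t^2V$, $v$, $t\dot v$, $t\dot\pi_i$ and $t\dot D$ are bounded.

Integrating \eqref{F} shows that $\int_0D\,dt/t<\infty$. It follows that $D\to0$ and that $\dot F$ converges. The limit of $\dot F$ is that of $F/t$, which is positive, so $\bar\a(v)=t\dot F/F\to1$.

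Let $(w,\pi^*)$ be a cluster point of $(v,\pi)$. As $D\to0$ and $\bar\a(v)\to1$, we have
\[\a_i(w)=1\ \text{ whenever }\pi_i^*>0,\qquad w=|w|^2\sum_i\pi_i^*\a_i.\]
These relations determine $w$ from the support of $\pi^*$. So the bounded continuous function $v$ has finitely many cluster points, and therefore converges to some $w$. Since $2t^2V\to|w|^2$, we also obtain
\begin{equation}\label{balance}
2\sum_it^2V_i(\g)\a_i\to w.
\end{equation}
Next, $t\frac d{dt}\log(t^2V_i(\g))\to2(1-\a_i(w))$. Because $t^2V_i(\g)$ is bounded, this forces $\a_i(w)\le1$. It also gives $V_i(\g)=O(t^{\e-2})$ for $i\notin I(w)$, with some $\e\in(0,1)$.

The function $J=v-w$ tends to $0$ and solves
\[\ddot J=\nabla^2V(\g)J+4\sum_{i\notin I(w)}(\a_i(w)-1)V_i(\g)\a_i.\]
Lemma~\ref{convex} gives $J=O(t^\e)$. Hence $\g-w\log t$, whose derivative is $J/t$, has a limit $z$. Now \eqref{balance} says that $(w,z)\in\cE$. Uniqueness of $\xi$ is clear.

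(2) By \eqref{E},
\[\nabla V(g_\xi)-\ddot g_\xi=-2\sum_{i\notin I(w)}V_i(g_\xi)\a_i=O(t^{\e-2})\]
for some $\e\in(0,1)$. As $V$ is convex, Lemma~\ref{convex} applies to $\g_s-g_\xi$ and gives the stated bound. For $s'<s$, convexity of the distance then gives $|\g_{s'}-\g_s|\le Cs^\e$ on $[s,T]$. So $\g_s$ converges to a trajectory with the required properties. It is unique, again by convexity of the distance.
\end{proof}

The set $\partial\cE$ has the following explicit description.

\begin{prop}\label{strata}
A vector $w\ne0$ occurs in $\partial\cE$ if and only if $\a_i(w)\le1$ for all $i$ and $w=\sum_{i\in I(w)}b_i\a_i$ with all $b_i>0$. There are finitely many such vectors. For each of them, the corresponding $z$ form a translate of $\{\a_i:i\in I(w)\}^\perp$. At least one of these affine spaces has dimension $n-1$.
\end{prop}
\begin{proof}
The condition is necessary by \eqref{E}, and under it $w$ is determined by $I(w)$. If it holds, the admissible $z$ are the critical points of $\sum_{i\in I(w)}(b_i\a_i(z)+V_i(z))$. This function is strictly convex and coercive on the span of the $\a_i$, $i\in I(w)$, and is invariant under translations orthogonal to that span. Finally, if $\a_j$ has maximal length, then $w=\a_j/|\a_j|^2$ satisfies the condition with $I(w)=\{j\}$.
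\end{proof}

\section{Brownian bridges weighted by exponential functionals}

Here we show that weighted bridges inherit the convexity of trajectories and remain close to them. Let $q_t(x,y)$ be the Feynman--Kac kernel of $H$; it is smooth, positive and symmetric. Let $Q^{s,t}_{x,y}$ be the law of the Brownian bridge from $x$ at time $s$ to $y$ at time $t$, weighted by $\exp(-\int_s^tV(X_r)dr)$ and normalised.

We use the following discretisation. With $\tau=(t-s)/N$, $x_0=x$ and $x_N=y$, give $(x_1,\dots,x_{N-1})$ the density proportional to $e^{-S}$, where
\[S=\frac1{2\tau}\sum_{j=0}^{N-1}|x_{j+1}-x_j|^2+\tau\sum_{j=1}^{N-1}V(x_j),\]
and interpolate linearly. By dominated convergence, these laws converge to $Q^{s,t}_{x,y}$, together with the exponential moments of linear functionals.

Marginals of log-concave functions are log-concave~\cite{pr}. Applied to the discretisation, this shows that
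\begin{equation}\label{lc}
y\mapsto e^{|y|^2/2t}q_t(x,y)\quad\text{is log-concave.}
\end{equation}

\subsection{A contractive coupling}

\begin{lem}\label{coupling}
There is a coupling $(X,X')$ of $Q^{s,t}_{x,y}$ and $Q^{s,t}_{x',y}$ such that, almost surely,
\[|X_r-X'_r|\le\frac{t-r}{t-s}|x-x'|\qquad\text{for all }r\in[s,t].\]
\end{lem}
\begin{proof}
The condition is closed, so it suffices to treat the discretised laws. For the two boundary conditions, run the dynamics $dZ=-\nabla S(Z)\,du+\sqrt2\,dW_u$ with the same noise, starting from straight lines. Since $S$ is strongly convex, each process is non-explosive and converges in law to its equilibrium. The difference $\delta=Z-Z'$ satisfies
\[\partial_u\delta_j=\tau^{-1}(\delta_{j+1}+\delta_{j-1}-2\delta_j)-\tau\big(\nabla V(Z_j)-\nabla V(Z'_j)\big).\]
Put $f_j=|\delta_j|-(1-j/N)|x-x'|$, so that $f_0=f_N=0$. Where $f_j>0$, convexity of $V$ gives $\partial_uf_j\le\tau^{-1}(f_{j+1}+f_{j-1}-2f_j)$. Therefore
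\[\partial_u\sum_j(f_j^+)^2\le-2\tau^{-1}\sum_j(f_{j+1}^+-f_j^+)^2\le0.\]
The sum vanishes initially, hence at all times. Any subsequential limit of the law of $(Z,Z')$ as $u\to\infty$ is the required coupling.
\end{proof}

Call $F$ a \emph{test function on $[r,t]$} if it depends only on $X|_{[r,t]}$, is bounded by $1$, and is $1$-Lipschitz for the uniform norm. For such $F$ and $s\le r$, the lemma gives
\begin{equation}\label{lip}
\big|Q^{s,t}_{x,y}[F]-Q^{s,t}_{x',y}[F]\big|\le\frac{t-r}{t-s}|x-x'|.
\end{equation}

\subsection{The mean path}

\begin{prop}\label{mean}
Let $X$ have law $Q^{s,t}_{x,y}$, let $m(r)=\E X_r$, and let $\g$ be the trajectory with the same endpoints. The following hold with constants independent of $s,t,x,y$.
\begin{enumerate}
\item If $t-s\le T$, then $\E\sup_{s<r\le t}(r-s)^{-1/4}|X_r-\g(r)|\le C_T$.
\item $\E\sup_{s\le r\le t}(1+t-r)^{-3/4}|X_r-m(r)|\le C$.
\item The function $(v,m)$ is concave for every $v\in\cC$, and $\a_i(m(r))\ge-C$ for all $i$ whenever $\sigma(r)\ge1$.
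\end{enumerate}
\end{prop}
\begin{proof}
By the Brascamp--Lieb inequality~\cite{bl}, multiplying a Gaussian measure by a log-concave function and normalising does not increase the variance of a linear functional. Apply this to the exponential tilts of the discretised law, to bound the second derivative of the log-Laplace transform. For $Y=X-m$ we obtain
\begin{equation}\label{subg}
\E e^{(v,Y_r-Y_{r'})}\le e^{|v|^2|r-r'|/2},\qquad v\in\R^n.
\end{equation}
Recall that $Y_s=Y_t=0$. Kolmogorov's criterion now gives (1) with $m$ in place of $\g$. With scaling, it also gives $\E\sup_{t-r\le\ell}|Y_r|\le C\sqrt\ell$, and summing over dyadic $\ell$ proves (2).

For $\varphi\in C_c^\infty((s,t),\R^n)$, differentiate the Cameron--Martin formula for the Brownian bridge in the direction $\varphi$. Applied to the weight $e^{-\int V}$, this yields $\int(\ddot\varphi,m)=\int(\varphi,\E\nabla V(X))$. The differentiation is justified because $\sup|X|$ has all exponential moments. Thus
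\begin{equation}\label{ehr}
\ddot m=-2\sum_ie^{k_i}V_i(m)\a_i,\qquad k_i(r)=\log\E e^{-2\a_i(Y_r)}.
\end{equation}
By Jensen's inequality and \eqref{subg}, $0\le k_i\le2|\a_i|^2\sigma$.

Suppose $t-s\le T$. Put $\delta=m-\g$ and $c_i=2\a_i(\delta)$. The product $c_i(1-e^{k_i-c_i})$ is negative only when $0<c_i<k_i$, so
\[(\delta,\ddot\delta)=\sum_iV_i(\g)\,c_i(1-e^{k_i-c_i})\ge-\sum_iV_i(\g)\,k_i(e^{k_i}-1)\ge-C_T.\]
In the last step, the factor $O(\sigma^2)$ from $k_i$ cancels the factor $\sigma^{-2}$ from Lemma~\ref{ko}. Hence $\frac{d^2}{dr^2}|\delta|^2\ge-2C_T$, and
\begin{equation}\label{mg}
|m(r)-\g(r)|^2\le C_T(r-s)(t-r).
\end{equation}
This completes the proof of (1).

The concavity in (3) follows from \eqref{ehr}. For the lower bound, condition on $X_{r-1}$ and $X_{r+1}$. Lemma~\ref{ko} and \eqref{mg}, applied on $[r-1,r+1]$, show that the conditional mean of $\a_i(X_r)$ is at least $-C$.
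\end{proof}

\section{Positive solutions of the heat equation}

We now construct bridges which start at infinity, and use them to describe all \emph{solutions}, by which we mean non-negative classical solutions of $\partial_tu=Hu$.

We use the parabolic Harnack inequality~\cite{mo} in the following form. Let $O$ be an open ball, $y\in O$, and let $K\subset(a,T)\times O$ be compact. Then $\sup_Ku\le Cu(T,y)$ for every solution defined near $(a,T]\times O$. By interior estimates, the same is true of each derivative of $u$.

\subsection{The functions $h_\mu$}

We first extend the definition of $h_\mu^\theta$ to the case where $\Omega$ may be empty. Let $L=\cC^\perp$ and $V_L=\sum_{\a_i\in L}V_i$. Take $\mu$ in the relative interior $\cC^\circ$ of $\cC$, so that $\a_i(\mu)>0$ whenever $\a_i\notin L$.

If $x\in L$ satisfies $\a_i(x)\ge0$ for all $\a_i\in L$, then $x+R\mu\in\cC$ for large $R$. Thus $x\in L^\perp$, and $x=0$. It follows that $V_L$ is coercive on $L$. So $-\frac12\Delta+V_L$ has a positive normalised ground state $\phi\in H^1(L)$, with eigenvalue $\l_0$. If $L=\{0\}$, which is the case when $\Omega\neq\emptyset$, take $\phi=1$ and $\l_0=0$. Extend $\phi$ to $\R^n$ by orthogonal projection, and put
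\[\l(\mu)=\tfrac12|\mu|^2-\l_0.\]

Let $Z$ be the diffusion with generator $\frac12\Delta+(\mu+\nabla\log\phi)\cdot\nabla$. Its component in $L$ is ergodic with invariant density $\phi^2$, under which the drift $\nabla\log\phi$ is integrable with mean zero. Hence $Z_t/t\to\mu$ almost surely, and $A=\int_0^\infty(V-V_L)(Z_t)\,dt$ is finite. Define
\[h^\theta_\mu(x)=e^{\mu(x)}\phi(x)\,\E_xe^{-A}>0.\]
This agrees with the earlier definition when $\Omega\ne\emptyset$. By the Markov property, weighting the law of $Z$ by $e^{-A}$ gives the Markov process with transition density
\begin{equation}\label{hproc}
e^{-\l(\mu)t}q_t(x,y)h^\theta_\mu(y)/h^\theta_\mu(x).
\end{equation}
By absolute continuity, this process also has asymptotic velocity $\mu$.

\subsection{Bridges started from infinity}

An \emph{origin} $o$ is either a pair $(s,\xi)\in\R\times\cE$ or a vector $\mu\in\cC$. Its \emph{date} $\zeta(o)$ is $s$ in the first case and $-\infty$ in the second. We write $(r_k,x_k)\to o$ if $r_k$ decreases strictly to $\zeta(o)$ and, respectively,
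\[x_k-g_\xi(r_k-s)\to0\qquad\text{or}\qquad x_k/|r_k|\to\mu.\]
A path $X$ \emph{issues from} $o$ if $(r,X_r)\to o$ as $r\downarrow\zeta(o)$.

A law on continuous paths $(\zeta,T]\to\R^n$ is a \emph{bridge to $y$} if, for each $r$, the law of $X|_{[r,T]}$ given $X_r$ is $Q^{r,T}_{X_r,y}$. Convergence of laws will mean weak convergence of their restrictions to each $[r,T]$. By \eqref{lip}, $x\mapsto Q^{r,T}_{x,y}$ is continuous, so a limit of bridges to $y$ is again one.

\begin{prop}\label{bridge}
For each origin $o$, each $T>\zeta(o)$ and each $y$, there is a bridge $Q^T_{o,y}$ to $y$ whose paths almost surely issue from $o$. If $(r_k,x_k)\to o$, then $Q^{r_k,T}_{x_k,y}\to Q^T_{o,y}$. The map $\mu\mapsto Q^T_{\mu,y}$ is continuous on $\cC$.
\end{prop}
\begin{proof}
Suppose that $P$ is a bridge to $y$ whose paths issue from $o$. For a test function $F$ on $[r,T]$, \eqref{lip} gives
\[\big|Q^{r_k,T}_{x_k,y}[F]-P[F]\big|\le P\Big[\min\Big(2,\frac{T-r}{T-r_k}|X_{r_k}-x_k|\Big)\Big]\to0.\]
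So the convergence will follow once we have constructed such a $P$.

For an origin of finite date we may assume $o=(0,\xi)$. Let $P_s=Q^{s,T}_{g_\xi(s),y}$. By Propositions~\ref{blowup}(2) and~\ref{mean}(1), there are $C,\e>0$ such that, for all $s$,
\[P_s\Big[\sup_{s\le r\le T}r^{-\e}|X_r-g_\xi(r)|\Big]\le C.\]
With \eqref{lip}, this gives $|P_{s'}[F]-P_s[F]|\le Cs^\e$ for $s'<s\le r$ and every test function on $[r,T]$. So $P_s$ converges as $s\downarrow0$. The limit is a bridge to $y$ and satisfies the same moment bound, hence its paths issue from $o$.

For $\mu\in\cC^\circ$, start the process \eqref{hproc} at $y$ and run it backwards in time from $T$. As $q_t$ is symmetric, this is a bridge to $y$, and it issues from $\mu$.

For $\mu',\mu''\in\cC^\circ$, apply Lemma~\ref{coupling} to the bridges from $|r_k|\mu'$ and $|r_k|\mu''$ at time $r_k\to-\infty$. In the limit we obtain a coupling of $Q^T_{\mu',y}$ and $Q^T_{\mu'',y}$ with
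\[|X'_r-X''_r|\le(T-r)|\mu'-\mu''|\qquad\text{for all }r.\]
The map $\mu\mapsto Q^T_{\mu,y}$ therefore extends continuously to $\cC$, and these couplings persist. Comparing $\mu\in\cC$ with nearby points of $\cC^\circ$ shows that the paths of $Q^T_{\mu,y}$ issue from $\mu$.
\end{proof}

\begin{prop}\label{kernel}
For each origin $o$ there is a strictly positive solution $U_o$ on $(\zeta(o),\infty)\times\R^n$, unique up to a constant factor, such that
\begin{equation}\label{ratio}
\frac{q_{t-r_k}(x_k,y)}{q_{T-r_k}(x_k,0)}\to\frac{U_o(t,y)}{U_o(T,0)}\qquad\text{whenever }(r_k,x_k)\to o.
\end{equation}
It has the following properties.
\begin{enumerate}
\item For $\zeta(o)<t<T$, the density of $X_t$ under $Q^T_{o,y}$ is $U_o(t,x)q_{T-t}(x,y)/U_o(T,y)$. In particular, $U_o(T,y)=\int U_o(t,x)q_{T-t}(x,y)\,dx$.
\item If $o=(s,\xi)$ with $\xi\in\partial\cE$, then $U_o$, extended by zero to $t\le s$, is a solution on $\R\times\R^n$.
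\item We may take $U_\mu(t,y)=e^{\l(\mu)t}h_\mu(y)$, where $h_\mu$ is log-concave and depends continuously on $\mu\in\cC$, and $h_\mu=h^\theta_\mu/h^\theta_\mu(0)$ for $\mu\in\cC^\circ$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $u_k(t,y)$ denote the left side of \eqref{ratio}, and let $\zeta(o)<t'<t<T$. Then $u_k(t,y)=Q^{r_k,T}_{x_k,0}[R(X_{t'})]$, where
\[R(x)=q_{t-t'}(x,y)/q_{T-t'}(x,0).\]
This function is positive and continuous, and it is bounded by Harnack's inequality. So $u_k(t,y)$ converges to the positive number $Q^T_{o,0}[R(X_{t'})]$. By Harnack's inequality again, the convergence is locally uniform and the limit is a solution. As $T$ is arbitrary, this defines $U_o$ and proves \eqref{ratio}. We record that
\begin{equation}\label{R}
U_o(t,y)/U_o(T,0)=Q^T_{o,0}[R(X_{t'})].
\end{equation}

The densities of $X_t$ under $Q^{r_k,T}_{x_k,y}$ converge locally uniformly to the expression in (1), and the laws converge weakly. This proves (1).

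In case (2) we have $|x_k|\to\infty$. For any ball $O$ centred at $0$, the function $u_k$, extended by zero to $t\le r_k$, is therefore a solution on $\R\times O$ for large $k$. Since $u_k(T,0)=1$, a subsequence converges to a solution on $(-\infty,T)\times O$. This limit vanishes for $t<s$, which proves (2).

For $\mu\in\cC^\circ$, the formula in (3) follows on comparing (1) with \eqref{hproc}. It extends to $\cC$ because \eqref{R} is continuous in $\mu$. Log-concavity follows from \eqref{lc} and \eqref{ratio}.
\end{proof}

We write $U_{(s,\xi)}(t,y)=q_{t-s}(\xi,y)$. For $\xi\in\R^n$ this is the usual kernel. For $\xi\in\partial\cE$ we normalise by $q_1(\xi,0)=1$, and $q_t(\xi,\cdot)=0$ for $t\le0$. Being pointwise limits, $U_o$ and $Q^T_{o,y}$ are Borel functions of $o$.

Property \eqref{lc} passes to $q_t(\xi,\cdot)$. A positive log-concave function grows at most exponentially, so $q_t(\xi,\cdot)$ has Gaussian tails.

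\subsection{The integral representation}

\begin{thm}\label{widder}
Let $-\infty\le a<b\le\infty$, and set
\[\cB=\begin{cases}\big([a,b)\times\partial\cE\big)\cup\big(\{a\}\times\R^n\big)&\text{if }a>-\infty,\\
\big((-\infty,b)\times\partial\cE\big)\cup\cC&\text{if }a=-\infty.\end{cases}\]
Every non-negative solution of $\partial_tu=Hu$ on $(a,b)\times\R^n$ has the form
\begin{equation}\label{rep}
u(t,y)=\int_\cB U_o(t,y)\,\nu(do)
\end{equation}
for a unique positive Borel measure $\nu$. Conversely, \eqref{rep} defines a solution whenever it is everywhere finite.
\end{thm}
\begin{proof}
The converse holds because Harnack's inequality allows us to differentiate under the integral. For the direct statement, suppose first that $u>0$.

Fix $(T,y)$. Starting from $X_T=y$, run backwards in time the diffusion whose drift at time $r$ is $\nabla\log u(r,\cdot)$, until it explodes or reaches time $a$. This gives a law $\P_{T,y}$ on paths $(\zeta,T]\to\R^n$, with $\zeta\ge a$ random. Girsanov's theorem shows that, for $a<r<T$ and any functional $F\ge0$ of $X|_{[r,T]}$,
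\begin{equation}\label{gir}
u(T,y)\,\E_{T,y}[F;\zeta<r]=\int u(r,x)q_{T-r}(x,y)\,Q^{r,T}_{x,y}[F]\,dx.
\end{equation}
By the Markov property, on $\{\zeta<r\}$ the law of $X|_{[r,T]}$ given $\zeta$ and $X|_{(\zeta,r]}$ is $Q^{r,T}_{X_r,y}$. This remains true, for all rational $r$, after conditioning on $\zeta$. In Steps 1 and 2 we may therefore regard $\zeta$ as a constant, and we choose rationals $r_k$ decreasing strictly to $\zeta$.

\emph{Step 1: almost surely, $X$ issues from some $o\in\cB$.} Suppose $\zeta>-\infty$, and let $\g_k$ be the trajectory from $(r_k,X_{r_k})$ to $(T,y)$. By Proposition~\ref{mean}(1) and Fatou's lemma, there are almost surely a finite $N$ and a subsequence along which
\[|X_r-\g_k(r)|\le N(r-\zeta)^{1/4},\qquad r_k\le r\le T.\]
Along it, $\g_k$ and hence $\ddot\g_k$ are locally bounded on $(\zeta,T]$. A further subsequence converges to a trajectory $\g$ with $X_r-\g(r)\to0$ as $r\downarrow\zeta$. By Proposition~\ref{blowup}(1), $X$ issues from some $(\zeta,\xi)$. If $\zeta>a$, the path is unbounded near $\zeta$, so $\xi\in\partial\cE$.

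Suppose $\zeta=-\infty$, and let $m_k$ be the mean path of $Q^{r_k,T}_{X_{r_k},y}$. In the same way, Proposition~\ref{mean}(2) gives $|X_r-m_k(r)|\le N(1+T-r)^{3/4}$ along a subsequence. Let $m$ be a cluster point of this subsequence for pointwise convergence. Then $X_r-m(r)=o(|r|)$, and $m$ inherits the properties in Proposition~\ref{mean}(3).

By concavity, $(v,m(r))/|r|$ has a limit in $[-\infty,\infty)$ as $r\to-\infty$, for each $v\in\cC$. If $|m(r)|/|r|\to\infty$ along some sequence, then any cluster point $v$ of $m(r)/|m(r)|$ along it lies in $\cC$, since $\a_i(m)\ge-C$. For this $v$ the limit would be $+\infty$, which is impossible. So $m(r)/|r|$ stays bounded, and its cluster points lie in $\cC$. Any two of them have the same inner product with every element of $\cC$, so they coincide. Thus $X$ issues from some $\mu\in\cC$.

\emph{Step 2: given $o$, the law of $X$ is $Q^T_{o,y}$.} The origin is a function of $X|_{(\zeta,r_k]}$. For a test function $F$ and large $k$, we therefore have
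\[\E_{T,y}[F\mid o]=\E_{T,y}\big[Q^{r_k,T}_{X_{r_k},y}[F]\bigm|o\big].\]
The right side tends to $Q^T_{o,y}[F]$ by Proposition~\ref{bridge}.

\emph{Step 3: existence.} Define a measure $\nu_{T,y}$ on $\{o\in\cB:\zeta(o)<T\}$ by
\[U_o(T,y)\,\nu_{T,y}(do)=u(T,y)\,\P_{T,y}(o\in do).\]
For $a<t<T$ we compute $u(T,y)\P_{T,y}(X_t\in dx,\ o\in do,\ \zeta<t)$ in two ways. By \eqref{gir} and the Markov property, it equals
\[U_o(t,x)q_{T-t}(x,y)\,\nu_{t,x}(do)\,dx.\]
By Step 2 and Proposition~\ref{kernel}(1), it equals the same expression with $\nu_{T,y}$ in place of $\nu_{t,x}$. So the restriction of $\nu_{T,y}$ to $\{\zeta<t\}$ is $\nu_{t,x}$ for almost every $x$. Consequently $\nu_{T,y}$ and $\nu_{T',y'}$ agree on $\{\zeta<\min(T,T')\}$, and these measures are restrictions of a single measure $\nu$. Taking total masses in the definition of $\nu_{T,y}$ gives \eqref{rep}.

\emph{Step 4: uniqueness.} Let $\nu$ be any measure satisfying \eqref{rep}. By Proposition~\ref{kernel}(1), the law
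\[u(T,y)^{-1}\int_{\{\zeta(o)<T\}}U_o(T,y)\,Q^T_{o,y}\,\nu(do)\]
satisfies \eqref{gir} for every $r$, so it is $\P_{T,y}$. Comparing the laws of the origin gives $\nu=\nu_{T,y}$ on $\{\zeta<T\}$.

Finally, let $u$ vanish somewhere but not identically. By Harnack's inequality there is $a'\in(a,b)$ such that $u=0$ for $t\le a'$ and $u>0$ for $t>a'$. Represent $u$ on $(a',b)$. Integrating against a function in $C_c(\R^n)$, letting $t\downarrow a'$ and using Fatou's lemma, we see that $\nu(\{a'\}\times\R^n)=0$. So \eqref{rep} holds on $(a,b)$. Any representing measure must vanish on $\{\zeta<a'\}$, and uniqueness follows.
\end{proof}

For $a<s<t<b$, Proposition~\ref{kernel} and \eqref{rep} give
\begin{equation}\label{defect}
u(t,y)-\int u(s,x)q_{t-s}(x,y)\,dx=\int_{\{s\le\zeta(o)<t\}}U_o(t,y)\,\nu(do).
\end{equation}

\subsection{Positive eigenfunctions}

For $\xi\in\partial\cE$, let $G_\l(\xi,y)=\int_0^\infty e^{-\l t}q_t(\xi,y)\,dt$. This is finite at least for $\l\ge0$. Indeed, the Feynman--Kac formula gives
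\[\int_1^\infty\!\!\int V(y)q_t(\xi,y)\,dy\,dt\le\int q_1(\xi,x)\,dx<\infty,\]
and Harnack's inequality turns this into a pointwise bound.

\begin{cor}\label{elliptic}
Let $\l\in\R$. The non-negative solutions of $Hh=\l h$ on $\R^n$ are exactly the everywhere finite functions
\[h=\int_{\{\mu\in\cC:\ \l(\mu)=\l\}}h_\mu\,\nu_0(d\mu)+\int_{\partial\cE}G_\l(\xi,\cdot)\,\nu_1(d\xi),\]
and the positive measures $\nu_0,\nu_1$ are unique. For $h>0$ the following are equivalent: $\nu_1=0$; the Doob transform of $H-\l$ by $h$ is conservative; $h(x)\le Ce^{C|x|}$ for some $C$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{widder} to $u=e^{\l t}h$ on $\R\times\R^n$. As $u(t+c,\cdot)=e^{\l c}u(t,\cdot)$ for all $c$, uniqueness has two consequences. The restriction of $\nu$ to $\cC$ is carried by $\{\l(\mu)=\l\}$, and $e^{-\l s}\nu(ds,d\xi)$ is invariant under translations of $s$. The latter measure is $\sigma$-finite, so it equals $ds\,\nu_1(d\xi)$ for some $\nu_1$. This gives the representation. Its uniqueness and the converse follow from the same theorem.

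The first two conditions are equivalent by \eqref{defect}. If $\nu_1=0$, then $\nu_0$ is a finite measure. By log-concavity $h_\mu(x)\le e^{(\nabla h_\mu(0),x)}$, and Harnack's inequality bounds $\nabla h_\mu(0)$ uniformly, so $h$ grows at most exponentially. Conversely, under that growth bound the local martingale $h(x+\beta_t)\exp(-\l t-\int_0^tV(x+\beta_s)ds)$ is dominated on bounded time intervals. It is then a martingale, so the transform is conservative.
\end{proof}

\section{The conditioned Brownian motion started from infinity}

We return to the diffusion \eqref{sde0}, now for any $\mu\in\cC$. Write $h=h_\mu$ and $\l=\l(\mu)$. For $\xi\in\cE$, set
\[h(\xi)=e^{-\l t}\int q_t(\xi,y)h(y)\,dy,\qquad p_t(\xi,y)=e^{-\l t}q_t(\xi,y)\frac{h(y)}{h(\xi)}.\]
The integral is finite, since $q_t(\xi,\cdot)$ has Gaussian tails and $h$ is log-concave. By Proposition~\ref{kernel}, $h(\xi)$ does not depend on $t$ and extends $h$ from $\R^n$ to $\cE$. For $x\in\R^n$, $p_t(x,y)$ is the transition density of the conservative diffusion with generator $\frac12\Delta+\nabla\log h\cdot\nabla$.

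An \emph{entrance law} is a family $(\eta_t)_{t>0}$ of probability measures on $\R^n$ such that $\eta_{s+t}(dy)=\int\eta_s(dx)p_t(x,y)\,dy$ for all $s,t>0$.

\subsection{Existence and classification of entrance laws}

\begin{thm}\label{entrance}
Let $\mu\in\cC$ and let $\beta$ be a standard Brownian motion in $\R^n$.
\begin{enumerate}
\item For each $\xi=(w,z)\in\cE$ there is a continuous process $(X^\xi_t)_{t>0}$, unique up to indistinguishability, such that
\begin{equation}\label{sde}
X_t=X_s+\int_s^t\nabla\log h(X_r)\,dr+\beta_t-\beta_s\quad(0<s<t),\qquad\lim_{t\downarrow0}\,(X_t-w\log t)=z.
\end{equation}
It is adapted to the filtration of $\beta$. It is Markov with transition density $p_t$, and $X_t^\xi$ has density $p_t(\xi,\cdot)$.
\item The formula $\eta_t(dy)=\int_\cE p_t(\xi,y)\,\nu(d\xi)\,dy$ defines a bijection between probability measures $\nu$ on $\cE$ and entrance laws.
\end{enumerate}
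\end{thm}
\begin{proof}
(1) Since $\log h$ is concave, the distance between two solutions of the integral equation with the same noise is non-increasing. This proves uniqueness.

By Proposition~\ref{kernel}(1), the densities $p_t(\xi,\cdot)$ form an entrance law. Let $(X_t)_{t>0}$ be the corresponding diffusion. Given $X_T=y$, its law on $(0,T]$ is $Q^T_{(0,\xi),y}$, so $X_t-g_\xi(t)\to0$. The variables $X_t-X_s-\int_s^t\nabla\log h(X_r)dr$ are the increments of a Brownian motion $\beta$. Thus $X$ is a weak solution of \eqref{sde}.

Let $X^{(s)}$ be the strong solution driven by $\beta$ and started from $g_\xi(s)$ at time $s$. Then
\begin{equation}\label{approx}
\sup_{t\ge s}|X_t-X_t^{(s)}|\le|X_s-g_\xi(s)|\to0\qquad(s\downarrow0).
\end{equation}
So $X$ is an adapted functional of $\beta$. The same functional solves \eqref{sde} for any given Brownian motion.

(2) Let $(\eta_t)$ be an entrance law. Then $\eta_t(dy)=e^{-\l t}h(y)u(t,y)\,dy$, where, for any $s<t$,
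\[u(t,y)=e^{\l s}\int q_{t-s}(x,y)h(x)^{-1}\eta_s(dx).\]
This is finite almost everywhere, so by Harnack's inequality it is a solution on $(0,\infty)\times\R^n$. The left side of \eqref{defect} vanishes for all $0<s<t$. Hence the measure $\nu'$ which represents $u$ is carried by $\{0\}\times\cE$, and $\nu(d\xi)=h(\xi)\nu'(d\xi)$ is the required probability measure. It is unique by Theorem~\ref{widder}.
\end{proof}

By Proposition~\ref{strata}, there is always an extremal entrance law from infinity, and there is a continuum of them when $n\ge2$. This proves the conjecture of~\cite{bo}. The set $\cE$ does not depend on $\mu$.

\subsection{Convergence as the starting point tends to infinity}

For $\xi\in\cE$, let $\g^\xi$ be the trajectory on $(0,1]$ with $\g^\xi-g_\xi\to0$ and $\g^\xi(1)=0$. Put
\[\Phi(\xi)=\g^\xi(1/2).\]
For $x\in\R^n$, this is the midpoint of the trajectory from $x$ to $0$ in unit time. The map $\Phi$ is injective, since a trajectory is determined by its values at two times.

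\begin{lem}\label{compact}
If $\Phi(\xi_k)$ is bounded, then a subsequence of $\g^{\xi_k}$ converges in $C^1_{\rm loc}((0,1])$ to $\g^\xi$ for some $\xi\in\cE$.
\end{lem}
\begin{proof}
By convexity of the distance, $\g^{\xi_k}$ is uniformly bounded on $[1/2,1]$, and so is $\ddot\g^{\xi_k}$. On $(0,1/2]$, Lemma~\ref{ko} gives $|\ddot\g^{\xi_k}(r)|\le Cr^{-2}$. A subsequence therefore converges to a trajectory, to which we apply Proposition~\ref{blowup}.
\end{proof}

\begin{thm}\label{conv}
Let $\xi_k\in\cE$. The laws of $X^{\xi_k}_t$ converge weakly for every $t>0$ if and only if $\Phi(\xi_k)$ converges in $\R^n$. In that case the limit is $\Phi(\xi)$ for a unique $\xi\in\cE$, and for each $t>0$ the law of $(X^{\xi_k}_r)_{r\ge t}$ converges in total variation to that of $(X^\xi_r)_{r\ge t}$. Every $\xi\in\cE$ arises in this way from a sequence of points of $\R^n$.
\end{thm}
\begin{proof}
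Write $Q_{\xi,y}=Q^1_{(0,\xi),y}$. The trajectory from $\xi$ to $(1,y)$ is within $r|y|$ of $\g^\xi$ at time $r$. Passing to the limit in Proposition~\ref{mean}(1), we therefore get
\begin{equation}\label{close}
Q_{\xi,y}\big[|X_r-\g^\xi(r)|\big]\le Cr^{1/4}+r|y|,
\end{equation}
with $C$ independent of $\xi$ and $y$.

Suppose that $\Phi(\xi_k)$ converges. By Lemma~\ref{compact} and injectivity, $\g^{\xi_k}\to\g^\xi$ for some $\xi$. For $r<t$ and a test function $F$ on $[t,1]$, \eqref{lip} and \eqref{close} give
\[\big|Q_{\xi_k,0}[F]-Q_{\xi,0}[F]\big|\le2Cr^{1/4}+|\g^{\xi_k}(r)-\g^\xi(r)|.\]
Letting $k\to\infty$ and then $r\to0$ shows that $Q_{\xi_k,0}\to Q_{\xi,0}$. By \eqref{R}, for $t<1$,
\[\frac{q_t(\xi_k,y)h(y)}{q_1(\xi_k,0)}\to\frac{q_t(\xi,y)h(y)}{q_1(\xi,0)}\qquad\text{for every }y.\]
These functions are log-concave, and the limit is positive and integrable. By concavity of their logarithms, they are eventually bounded by a fixed function $Ce^{-c|y|}$ with $c>0$. Hence $p_t(\xi_k,\cdot)\to p_t(\xi,\cdot)$ in $L^1$ for $t<1$, and the Markov property gives the convergence in total variation.

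Conversely, suppose that the laws converge. Conditioning on $X_1^{\xi_k}$ and using \eqref{close}, we get
\[\E\Big[\frac{|X^{\xi_k}_{1/2}-\Phi(\xi_k)|}{1+|X_1^{\xi_k}|}\Big]\le C.\]
Since $X^{\xi_k}_{1/2}$ and $X^{\xi_k}_1$ are tight, $\Phi(\xi_k)$ is bounded. By the first part, each cluster point is $\Phi(\xi)$ for some $\xi$ whose entrance law is the limiting one. By Theorem~\ref{entrance} there is only one such $\xi$.

For the last assertion, $X^{(s)}_{s+t}$ has density $p_t(g_\xi(s),\cdot)$ and converges to $X_t^\xi$ by \eqref{approx}.
\end{proof}

\section{Simple systems}

For general $\a_i$, the criterion in Theorem~\ref{conv} involves solving the classical equation. We now make it explicit when the $\a_i$ are linearly independent and
\[G_{ij}=(\a_i,\a_j)\le0\qquad(i\ne j).\]
This includes every system of simple roots, crystallographic or not.

Write $x=\sum_i\omega_i(x)\a_i+x^\perp$, where $x^\perp$ is orthogonal to all the $\a_i$. A positive definite matrix with non-positive off-diagonal entries has an entrywise non-negative inverse. So for each $I\subset\{1,\dots,d\}$, the vector $w_I\in\mathrm{span}\{\a_i:i\in I\}$ defined by $\a_i(w_I)=1$, $i\in I$, satisfies
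\[\omega_i(w_I)>0\quad(i\in I),\qquad\a_j(w_I)\le0\quad(j\notin I).\]
Thus $\cE$ consists of the pairs $(w_I,z)$ with $2V_i(z)=\omega_i(w_I)$ for $i\in I$. Given $I$, the coordinates $z^\perp$ and $\omega_j(z)$, $j\notin I$, are free and determine $z$. It follows that
\[\iota(\xi)=\lim_{t\downarrow0}\big(\omega_1(g_\xi(t)),\dots,\omega_d(g_\xi(t)),g_\xi(t)^\perp\big)\]
defines a bijection from $\cE$ onto $[-\infty,\infty)^d\times\R^{n-d}$.

\begin{thm}\label{simple}
We have $\Phi(\xi_k)\to\Phi(\xi)$ if and only if $\iota(\xi_k)\to\iota(\xi)$. In particular, when $n=d$, there is exactly one entrance law under which $\a_i(X_t)\to-\infty$ as $t\downarrow0$ for all $i$. The diffusion started from $x_k\in\R^n$ converges to it if and only if $\omega_i(x_k)\to-\infty$ for all $i$.
\end{thm}
\begin{proof}
Put $y_i=\omega_i(\g^\xi)$, and define $y_i^k$ in the same way from $\xi_k$. Then
\[\ddot y_i=-2\theta_i^2\exp\Big(-2\sum_jG_{ij}y_j\Big),\qquad\g^\xi(t)^\perp=(1-t)z^\perp,\]
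and $y_i(0+)$ is the $i$th coordinate of $\iota(\xi)$. The orthogonal component is explicit, so we need only consider the $y_i$.

Suppose $\Phi(\xi_k)\to\Phi(\xi)$, so that $y_i^k\to y_i$ in $C^1_{\rm loc}((0,1])$. By concavity, $y_i^k(r)\le y_i^k(t)+(r-t)\dot y_i^k(t)$. So the $y_i^k$ are uniformly bounded above, and
\[\limsup_ky_i^k(0+)\le y_i(t)-t\dot y_i(t).\]
Recall that $t\dot y_i(t)\to\omega_i(w)$ as $t\downarrow0$. If $y_i(0+)=-\infty$, it follows that $y_i^k(0+)\to-\infty$.

If $y_i(0+)$ is finite, then $\omega_i(w)=0$. Since $G_{ij}\le0$ for $j\ne i$ and the $y^k_j$ are bounded above, there is a constant $M$ such that $|\ddot y_i^k|\le M$ wherever $y_i^k\ge y_i(0+)-1$. Given $\e\in(0,1)$, choose $t$ with
\[|y_i(t)-y_i(0+)|+t|\dot y_i(t)|+Mt^2<\e.\]
For large $k$ the same holds with $y_i^k(t)$ and $\dot y_i^k(t)$ in place of $y_i(t)$ and $\dot y_i(t)$. Taylor's formula, applied backwards from $t$, shows that $|y_i^k-y_i(0+)|$ cannot reach $\e$ on $(0,t]$. Hence $y_i^k(0+)\to y_i(0+)$, and $\iota(\xi_k)\to\iota(\xi)$.

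Conversely, suppose $\iota(\xi_k)\to\iota(\xi)$. By Lemma~\ref{compact} and what we have just proved, it is enough to show that $\Phi(\xi_k)$ is bounded. Lemma~\ref{ko} bounds each $\a_i(\Phi(\xi_k))$ from below. Since $G^{-1}$ has non-negative entries, it also bounds $y_i^k(1/2)$ from below.

For the upper bound, let $\rho=w_{\{1,\dots,d\}}$ and $\rho_i=\omega_i(\rho)>0$, so that $\sum_jG_{ij}\rho_j=1$. Choose $M\ge0$ such that $y_i^k(0+)\le M\rho_i$ and $\theta_i^2e^{-2M}<\rho_i$ for all $i$ and $k$. Let $f(t)=M+t(1-t)$. Suppose that, for some $k$, the supremum of $y_i^k(t)/\rho_i-f(t)$ over $i$ and $t$ is a positive number $c$. It is attained at some $i$ and some $t\in(0,1)$. At that point,
\[\sum_jG_{ij}y_j^k\ge(f+c)\sum_jG_{ij}\rho_j>M.\]
Therefore $\ddot y_i^k/\rho_i-\ddot f>0$, which is impossible at a maximum. So $y_i^k\le\rho_if$, as required.

Finally, $\a_i(w_I)>0$ for all $i$ only when $I=\{1,\dots,d\}$, and for $n=d$ this choice gives a single point of $\cE$. The remaining assertions follow from Theorems~\ref{entrance} and~\ref{conv}.
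\end{proof}

Each $\omega_i$ is a non-negative combination of the $\a_j$. The condition in the theorem thus holds whenever $\a_i(x_k)\to-\infty$ for all $i$, at arbitrary relative speeds. The entrance laws of~\cite{oc,ch} correspond to the corner $(-\infty,\dots,-\infty)$.

\begin{example}[Type $A_2$]
With the normalisation of~\cite{bo}, we have $n=d=2$, $|\a_i|=1$, $(\a_1,\a_2)=-\frac12$ and $\theta_i^2=2$. The set $\partial\cE$ consists of a point and two lines.

The point has $w=2(\a_1+\a_2)$, and under its law
\[\a_i(X_t)=\log(\sqrt2\,t)+o(1),\qquad i=1,2.\]
It attracts exactly those sequences for which $2\a_1(x_k)+\a_2(x_k)$ and $\a_1(x_k)+2\a_2(x_k)$ both tend to $-\infty$.

On the line with $w=\a_1$, we have $\a_1(X_t)=\log(2t)+o(1)$, while $\a_1(X_t)+2\a_2(X_t)$ tends to a prescribed real number. The other line is obtained by exchanging the indices.
\end{example}

\begin{example}
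Uniqueness from $-\infty$ can fail without the sign condition on $G$, even when the $\a_i$ form a basis. Take $\a_1=(1,0)$ and $\a_2=(2,1)$ in $\R^2$. In Proposition~\ref{strata}, the choice $I(w)=\{1\}$ is excluded because $\a_2(\a_1)=2$. The choice $I(w)=\{1,2\}$ is excluded because it gives $w=3\a_1-\a_2$. So $\partial\cE$ is a single line, with $w=\a_2/5$. Under each of this continuum of entrance laws, both $\a_1(X_t)$ and $\a_2(X_t)$ tend to $-\infty$ as $t\downarrow0$.
\end{example}

\end{document}
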